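# Minimum-stretch periodic temporal graph realization: linear inapproximability and a full dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of giving each edge of a graph one Δ-periodic time label so as to minimize the largest ratio between travel time and distance. Every labeling is a Δ-approximation. We prove that this is optimal up to a constant factor: for every fixed Δ ≥ 45, approximation within Δ/45 is NP-hard, even on graphs of radius 2. We also show that deciding whether stretch α is achievable is NP-complete for every fixed pair with 1 ≤ α < Δ. Finally, we compute in polynomial time a labeling of stretch at most Δ − (Δ−1)/(4 log₂ n).

## 1. Introduction

Graphs are finite, simple and undirected. Given a period Δ ≥ 2, a *labeling* of G is a map λ: E(G) → ℤ_Δ. A *journey* is a walk e₁,…,e_ℓ with integer times t₁ < … < t_ℓ such that t_i ≡ λ(e_i) (mod Δ). Its *duration* is t_ℓ − t₁ + 1. Let dur(u,v) be the least duration of a journey from u to v.

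For a connected graph G on n vertices, the *stretch* of λ is the maximum of dur(u,v)/dist(u,v) over all u ≠ v. Let OPT(G,Δ) be the least stretch of a labeling. The problem STGR(Δ,α) asks, given G, whether OPT(G,Δ) ≤ α. Every labeling has stretch between 1 and Δ.

### Previous results

Mertzios, Molter, Morawietz and Spirakis [1] introduced the problem and proved the following.

* **Inapproximability.** If Δ is part of the input, approximation within Δ^(1−ε) or 2^(n^c) is NP-hard. Their reduction has a gap of order Δ/n⁵, so it gives nothing for a fixed period.
* **Fixed periods.** STGR(Δ,α) is NP-hard for Δ = 3 and 1 ≤ α < 2, and for Δ ≥ 4 and Δ/2 ≤ α < (Δ+1)/2. For fixed Δ ≥ 4, this excludes only approximation ratios below 1 + 1/Δ.
* **Algorithm.** Stretch Δ − (Δ−1)/min(rad(G)+1, diam(G)) is achievable in polynomial time.

Meusel, Morawietz, Müller-Hannemann and Reinhardt [2] have since announced NP-hardness for Δ = 2. They also answer the question from [1] of whether the optimum can exceed (Δ+1)/2.

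### New results

**Theorem 1.** For every fixed Δ ≥ 45, it is NP-hard to distinguish

OPT(G,Δ) ≤ 15/2 from OPT(G,Δ) > Δ/6,

even when G has radius 2 and 2n−3 edges. Hence, unless P = NP, there is no polynomial-time (Δ/45)-approximation for period Δ.

Thus, assuming P ≠ NP, the best polynomial-time approximation ratio is Θ(Δ). In particular, every ratio o(Δ) is excluded, even with running time n^(f(Δ)) for an arbitrary function f. This improves the bound Δ^(1−ε) of [1] to the optimal order. For a fixed period, it improves 1 + 1/Δ to Δ/45. We do not determine the best constant, and the bound 2^(n^c) of [1], which concerns exponentially large periods, remains a separate statement.

**Theorem 2.** Fix an integer Δ ≥ 2 and a rational α ≥ 1. If α < Δ, then STGR(Δ,α) is NP-complete. Otherwise every instance is a yes-instance.

**Theorem 3.** Given Δ and a connected graph on n ≥ 3 vertices, a labeling of stretch at most Δ − (Δ−1)/(4 log₂ n) can be computed in deterministic polynomial time. For fixed Δ, the largest optimum over graphs with at most n vertices is Δ − Θ(1/log n).

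Theorem 3 improves the algorithmic guarantee of [1] whenever the radius exceeds 4 log₂ n.

We claim no novelty for hardness at Δ = 2 as such, or for the existence of graphs with optimum above (Δ+1)/2. Our comparison with [2] rests on the opening part of its abstract, and that announcement may contain further cases of Theorem 2.

## 2. Preliminaries

Deleting a closed subwalk does not increase the duration of a journey, so fastest journeys may be taken to be paths. A journey with ℓ edges has duration at least ℓ. Adding a constant to all labels changes no duration.

Write [x] ∈ {0,…,Δ−1} for the residue of x. The least waiting time between consecutive edges labeled a and b is Δ − [a−b]. So the least duration along a path labeled a₁,…,a_ℓ is

(ℓ−1)Δ + 1 − Σ_{i<ℓ} [a_i − a_{i+1}].  (1)

We call the sum in (1) the *saving* of the sequence.

Besides the NP-completeness of 3-SAT, we use three classical results.

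* **Hell–Nešetřil [5].** For every fixed loopless non-bipartite graph Y, deciding whether a given graph has a homomorphism to Y is NP-complete.
* **Lovász [6].** Deciding whether a 3-uniform hypergraph has a 2-coloring with no monochromatic edge is NP-complete.
* **Erdős–Sachs [7].** For d, g ≥ 3 there is a connected d-regular graph of girth greater than g with at most 4d^g vertices.

A 2Δ-regular graph on n vertices has Δn edges, so under any labeling some label occurs on at least n edges. Hence:

(★) *Every labeling of a 2Δ-regular graph has a cycle whose edges all have the same label.*

## 3. Proof of Theorem 1

We first prove a gap result for shallow spanning trees. The *depth* of a spanning tree is its largest distance from a given root r. Lee, Lin, Tsai and Wu [3, Lemma 7.3] show that it is NP-hard to decide whether two edge-disjoint spanning trees of depth at most 2 exist. We need an arbitrarily large gap.

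**Proposition 4.** Fix an integer L ≥ 1. From a 3-CNF formula φ one can construct in polynomial time a graph H with root r such that |E(H)| = 2(|V(H)|−1), every vertex is within distance 2 of r, and:

(a) if φ is satisfiable, H has two edge-disjoint spanning trees of depth at most 7;

(b) if φ is unsatisfiable, any two edge-disjoint spanning trees of H both have depth at least L.

The idea is that the two trees must use every edge. This forces them to orient certain long cycles consistently, and the orientations act as truth values. A falsified clause pushes two vertices farther from the root, and a recursion accumulates this loss.

### 3.1 Construction

Let φ have m clauses, each a list of three literals, and assume every variable occurs. Start with the single vertex r. Given existing vertices s₀ and s₁, a *block with bases (s₀,s₁)* consists of the following new vertices and edges.

**Cycles.** For each variable x, with k occurrences say, add a cycle Z_x of length 2k(2L+1). Number its vertices 0, 1, 2, … in cyclic order. The *type* of a vertex is the parity of its number.

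The vertices whose numbers are multiples of 2L+1 are *exits*. There are k exits of each type. Assign to each occurrence of x its own exit of type 0 and its own exit of type 1.

**Spokes.** Join every exit to r. Join every other cycle vertex of type τ to s_τ. Each cycle vertex thus receives exactly one *spoke*.

**Entries.** Let κ ∈ {0,1}. The *κ-entry* of an occurrence is the predecessor of its type-κ exit if the occurrence is positive, and the successor of that exit if it is negative. A κ-entry has type 1−κ. Entries are pairwise distinct and are not exits.

**Gates.** For each clause C and each κ ∈ {0,1}, let c₁, c₂, c₃ be the κ-entries of the three occurrences in C. Add a vertex y_{C,κ} adjacent to c₁ and c₂. Then add a vertex z_{C,κ} adjacent to y_{C,κ} and c₃.

The graph H has L generations of blocks. Generation 1 is a single block with bases (r,r). For each block of generation i < L and each clause C, generation i+1 contains a block whose bases are the vertices (z_{C,0}, z_{C,1}) of that block.

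Finally, for every vertex v in a block, add a vertex w_v adjacent to v and r. Now every vertex is within distance 2 of r.

There are at most Lm^(L−1) blocks, each of size O(Lm), so the construction is polynomial for fixed L.

The graph is built from r by adding *pieces* one at a time, each piece being a cycle or a single vertex. A piece with t vertices is added together with exactly 2t edges. Hence |E(H)| = 2(|V(H)|−1).

### 3.2 Proof of (a)

Fix a satisfying assignment. In every block, orient Z_x in increasing cyclic order if x is true, and in decreasing order otherwise. Orient every other edge toward its older end. Each vertex other than r now has two outgoing edges. Moreover, the outgoing cycle edge of an entry of a true literal leads to the corresponding exit.

We color the two outgoing edges of each vertex with different colors from {0,1}. Let d_κ(v) be the number of steps needed to reach r from v by following outgoing edges of color κ. The vertices in blocks are treated as follows.

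* At a cycle vertex of type τ, the spoke gets color τ and the outgoing cycle edge gets color 1−τ.
* For each clause C and each κ, let c_j be the κ-entry of a true literal of C. Give color κ to the path z_{C,κ} → c₃ if j = 3, and to the path z_{C,κ} → y_{C,κ} → c_j otherwise. Color the remaining outgoing edges of the two gate vertices so that each has one of each color.

The chosen entry c_j has type 1−κ, so its outgoing cycle edge has color κ. That edge leads to an exit of type κ, whose spoke has color κ and ends at r. Thus d_κ(c_j) = 2 and d_κ(z_{C,κ}) ≤ 4.

Consequently, the bases of every block satisfy d₀(s₀) ≤ 4 and d₁(s₁) ≤ 4, whatever the generation. This gives the following bounds in turn.

* A cycle vertex v of type τ has d_τ(v) ≤ 5, by its spoke.
* The same vertex has d_{1−τ}(v) ≤ 6, since the next cycle vertex has type 1−τ.
* Both out-neighbors of y = y_{C,κ} have type 1−κ. So d_{1−κ}(y) ≤ 6 and d_κ(y) ≤ 7.
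* The vertex z = z_{C,κ} has d_κ(z) ≤ 4 and d_{1−κ}(z) ≤ 7.

So for each vertex v in a block, both values are at most 7 and one of them, say d_κ(v), is at most 6. Give w_v → v color κ and w_v → r the other color. Then both values for w_v are at most 7.

Each color class is therefore a spanning tree of depth at most 7.

### 3.3 Proof of (b)

Take two edge-disjoint spanning trees and orient both toward r. By the edge count, this orients every edge of H. Every vertex other than r has out-degree 2.

We claim that every edge not on a cycle Z_x points to its older end. Consider the pieces from newest to oldest, and let Q be the current piece. By induction, all edges between Q and newer pieces point into Q. The 2|Q| edges with tail in Q must therefore be exactly the 2|Q| edges added with Q. This proves the claim.

Each cycle vertex thus has an outgoing spoke and exactly one outgoing cycle edge. So every Z_x is a directed cycle. In each block this defines a truth assignment: x is true if Z_x is oriented in increasing order.

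Let δ(v) be the length of a shortest directed path from v to r. Let 1 ≤ i ≤ L, and suppose that a block of generation i has δ(s₀), δ(s₁) ≥ i−1. This holds for i = 1.

Since φ is unsatisfiable, the assignment of this block falsifies some clause C. Let c be any of the six entries of C. From c, the cycle is directed away from the adjacent exit, and the next exit is 2L steps ahead. A directed path from c to r leaves the cycle by a spoke. So it either passes through a base or has more than 2L edges. In both cases it has at least i edges.

Every directed path from z_{C,0} or z_{C,1} to r passes through an entry of C. Hence δ(z_{C,0}), δ(z_{C,1}) ≥ i. If i < L, these two vertices are the bases of a block of generation i+1, and the argument repeats.

At i = L we obtain a vertex v with δ(v) ≥ L. Its path to r in either tree is directed, so both trees have depth at least L. ∎

### 3.4 From trees to stretch

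Apply Proposition 4 with L = Δ. Obtain G from H by adding a vertex p adjacent only to r. Then G has radius 2 and 2n−3 edges, and every vertex is within distance 3 of p.

**Suppose φ is satisfiable.** Let F₀ and F₁ be the trees from (a). We gather along F₀ and broadcast along F₁, as is classical in gossiping (see [4]). Assign labels modulo Δ as follows:

* the edge of F₀ from a vertex of depth j to its parent gets −j;
* the edge of F₁ from a vertex of depth j to its parent gets j;
* the edge pr gets 0.

Every vertex of H reaches r using times in [−7,−1], and is reached from r using times in [1,7]. The edge pr is available at time 0. So all durations are at most 15. Adjacent vertices have duration 1, and therefore the stretch is at most 15/2.

**Suppose φ is unsatisfiable**, and assume some labeling has stretch at most Δ/6. Shift the labels so that λ(pr) = 0. Let E⁺ be the set of edges of H whose label has a representative in the open interval (0, Δ/2). Define E⁻ likewise for (−Δ/2, 0). These two sets are disjoint.

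Let v ∈ V(H). A fastest path from p to v has duration at most 3·Δ/6 = Δ/2. By periodicity, we may assume it uses pr at time 0. Its remaining edges are then used at distinct times in (0, Δ/2). So E⁺ contains a path from r to v with fewer than Δ/2 edges. A fastest path from v to p, ending at time 0, shows the same for E⁻.

Breadth-first search from r in E⁺ and in E⁻ now gives two edge-disjoint spanning trees of H of depth less than Δ/2 < L. This contradicts (b). Hence OPT(G,Δ) > Δ/6.

A (Δ/45)-approximation would return stretch at most (Δ/45)(15/2) = Δ/6 exactly when φ is satisfiable. The stretch of a labeling is computable in polynomial time, by one earliest-arrival computation for each source and each of the Δ starting times. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The case α ≥ Δ follows from (1). Membership in NP holds because the stretch of a labeling is computable in polynomial time. It remains to prove hardness for fixed 1 ≤ α < Δ.

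Let K be the least positive integer with (K−1)Δ + 1 > αK, and put T = ⌊αK⌋. Then 2 ≤ K ≤ T. By (1) and the minimality of K, pairs at distance less than K meet the stretch bound under every labeling. Therefore:

* **(S1)** If all durations are at most T, the stretch is at most α.
* **(S2)** If the stretch is at most α, all pairs at distance at most K have duration at most T.

### 4.1 Constraining only selected pairs

A *demand instance* is a graph H, not necessarily connected, with a number μ(uv) ∈ {0,1,2} for each unordered pair of distinct vertices. We require dist_H(u,v) ≤ K whenever μ(uv) > 0. If Δ = 2, we also forbid the value 1.

The instance is *feasible* if H has a labeling under which, for every pair, at least μ(uv) of the two numbers dur(u,v) and dur(v,u) are at most T.

The next lemma generalizes the bypass constructions in [1, Section 5].

**Lemma 5.** Feasibility of demand instances reduces in polynomial time to STGR(Δ,α).

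*Proof.* Put h = ⌊T/2⌋ ≥ 1. We extend H to a connected graph G in which each vertex has a *height*. The vertices of H have height 0.

1. **Links.** Join each pair u, v of H by 2 − μ(uv) new paths with T edges each. The i-th interior vertex of such a *link* has height min(i, T−i).
2. **Ladders.** For each vertex z of H or of a link, of height j < h, add two private vertices at each of the heights j+1,…,h. Join z to the first pair, and join consecutive pairs completely. Every vertex of height less than h now has exactly two upward ladder edges.
3. **Top edges.** Let U be the set of all vertices of height h. If T is even, make U a clique. If T is odd, add for each u ∈ U a vertex û of height h+1, adjacent to all of U.

*Stretch at most α implies feasibility.* Call a path an *ear* if its two ends lie in H and it has no edge and no interior vertex in H.

Heights change by at most 1 along an edge. So an ear containing a top edge has at least 2h+1 edges if T is even, and at least 2h+2 edges if T is odd. Both numbers equal T+1. Without the top edges, each ladder is attached to the rest of the graph at a single vertex, so every other ear is a link.

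It follows that a path with at most T edges between u, v ∈ V(H) either lies in H or is a link between u and v.

Let μ(uv) > 0. By (S2), both directions between u and v have duration at most T in G. If μ(uv) = 2, there is no link, so both journeys lie in H. If μ(uv) = 1, there is one link, and Δ ≥ 3. The link has duration at most T in a given direction only if its labels increase by exactly 1 at each step. For Δ ≥ 3 this cannot hold in both directions, so at least one of the two journeys lies in H.

*Feasibility implies stretch at most α.* Start with a feasible labeling of H. For each pair, label one link 1,…,T in each direction that is not already served within H. All pairs in V(H) now have duration at most T.

At each vertex of height j < h, label one upward ladder edge j+1 and the other T+1−j. If T is even, label all top edges h+1. If T is odd, label each edge uû with h+1 and all other top edges with h+2. Label any remaining edges arbitrarily.

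Let u and v have heights i, j ≤ h. There is a journey from u to v in three stages, any of which may be empty:

* climb from u to U at times i+1,…,h;
* cross to the required vertex of U, at time h+1 if T is even and at times h+1, h+2 if T is odd;
* descend to v at times T+2−h,…,T+1−j.

Its duration is at most T+1−i−j. This is at most T unless both vertices lie in H.

For odd T it remains to treat the vertices û. Each is adjacent to all of U by edges labeled h+1 or h+2. So journeys between û and any vertex of height at most h take at most h+2 ≤ T in either direction. The journey û, u, v̂ has duration 2.

All durations are at most T, and (S1) applies. ∎

It now suffices to show that feasibility is NP-hard.

### 4.2 The case K = 2

Here 2α < Δ+1, so 2 ≤ T ≤ Δ. We reduce from the question of whether an input graph X has a homomorphism to a fixed graph Y.

**Suppose T ≥ 3.** Let H be a star with leaf set V(X). Put μ = 1 on the edges of X and μ = 0 elsewhere. By (1), a demand is met exactly when the labels at its two leaves differ by one of ±1,…,±(T−1).

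Let Y be the graph on ℤ_Δ defined by these differences. Feasible labelings are exactly the homomorphisms X → Y. The graph Y is loopless since T−1 < Δ, and it contains the triangle 0, 1, 2.

**Suppose T = 2.** Let H be the complete bipartite graph between V(X) and two new vertices. On the edges of X, put μ = 1 if Δ ≥ 3 and μ = 2 if Δ = 2. Put μ = 0 elsewhere.

Each vertex of X receives a pair of labels. A demand is met exactly when the two pairs differ by ±1 in at least one coordinate. (For Δ = 2, such a coordinate serves both directions.) This relation defines a loopless graph Y on ℤ_Δ², which contains the triangle (0,0), (0,1), (1,0). Again feasible labelings are exactly the homomorphisms X → Y.

In both cases the Hell–Nešetřil theorem gives NP-hardness.

### 4.3 The case K ≥ 3

Put σ = (K−1)Δ + 1 − T. Minimality of K gives 2α ≥ Δ+1 and α(K−1) ≥ (K−2)Δ + 1. The latter implies T ≥ (K−2)Δ + 1 + ⌊α⌋. Hence

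1 ≤ σ ≤ Δ − ⌊α⌋ ≤ ⌊Δ/2⌋.

Call a K-tuple of labels *good* if both it and its reverse have saving at least σ. By (1), this says that a path with these labels has duration at most T in both directions. We use four facts.

* **(G1)** Constant tuples are not good. Goodness is preserved by adding a constant to all entries and by negating all entries.
* **(G2)** If Δ = 2, every non-constant tuple is good, because σ = 1.
* **(G3)** If a ≠ b, then (a,b,a,…,a) is good, because it saves Δ in each direction.
* **(G4)** If Δ ≥ 3 and a₁ ≠ a₂, then (a₁,…,a_{K−1}, a_{K−1}+t) is good for both t = ⌊Δ/2⌋ and t = ⌊Δ/2⌋+1.

To check (G4), consider either direction. The transition between the first two entries saves at least 1. The transition between the last two saves t or Δ−t, hence at least ⌊Δ/2⌋−1. These are different transitions since K ≥ 3.

**Systems.** A *system* is a graph of girth greater than 2T together with a set of *required* paths, each with K edges. A *solution* is a labeling that makes every required path good.

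Since K + T ≤ 2T, a required path is the only path with at most T edges between its ends. Putting μ = 2 on these pairs of ends, and μ = 0 elsewhere, reduces solvability of systems to feasibility. So it suffices to show that solvability is NP-hard.

**Gadgets.** A *gadget* is a solvable system with two distinguished edges e and f that share a vertex. Its *difference set* D consists of the values λ(f) − λ(e) over all solutions λ. By (G1), D = −D, and a pair of labels on e and f extends to a solution exactly when its difference lies in D.

To *glue* a gadget onto a two-edge path of a system, take a fresh copy of the gadget and identify its path e, f with that path. This imposes exactly the condition that the two labels differ by an element of D.

Gluing preserves the girth condition. Indeed, consider a cycle that lies in neither part. The shared vertices cut it into segments, and each part contains a segment made of unshared edges. Each such segment forms a cycle in its own part together with at most two shared edges, so it has at least 2T−1 edges. The whole cycle therefore has at least 4T−2 > 2T edges.

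**Finding a gadget.** We use a minimal counterexample, in the spirit of the signal senders of Burr, Erdős and Lovász [8].

Take a 2Δ-regular graph of girth greater than 2T, and require all its K-edge paths. By (★) and (G1), this system is unsolvable. Pass to a minimal unsolvable set of required paths, and delete one of them, P = (e₁,…,e_K), from the set.

The resulting system S is solvable, and no solution of S makes P good. It depends only on Δ and α, so it has constant size. There are two cases.

**Case 1: some solution of S has λ(e₁) ≠ λ(e₂).** By (G2), Δ ≥ 3. Attach a new pendant edge f at the common vertex of e_{K−1} and e_K, and require the path (e₁,…,e_{K−1},f). Distinguish e_K and f.

By (G4), this is a gadget whose difference set D contains two consecutive residues d and d+1. Moreover 0 ∉ D, since λ(f) = λ(e_K) would make P good.

Let Y be the loopless graph on ℤ_Δ in which a and b are adjacent when b−a ∈ D. Represent d by a positive integer. Taking d+1 steps of +d and then d steps of −(d+1) gives a closed walk of odd length. So Y is not bipartite.

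Given a graph X, take a star with center c and leaf set V(X). For each edge uv of X, glue a copy of the gadget onto the path u, c, v. The resulting system is solvable exactly when X has a homomorphism to Y. This is NP-hard by the Hell–Nešetřil theorem.

**Case 2: every solution of S has λ(e₁) = λ(e₂).** Then S, with e₁ and e₂ distinguished, is a gadget with D = {0}.

Consider the following problem: given K-tuples of variables, with repetitions allowed, assign labels to the variables so that every tuple is good. It is NP-hard:

* For Δ ≥ 3, tuples (x,y,x,…,x) express graph Δ-coloring, by (G1) and (G3).
* For Δ = 2, tuples (x,y,z,…,z) express 2-coloring of 3-uniform hypergraphs, by (G1) and (G2).

We encode an instance of this problem as a system. Take an edge e_x for each variable x and a required K-edge path for each tuple, all vertex-disjoint. Whenever position j of a tuple holds x, join an end of the j-th edge of its path to an end of e_x by a new path with 2T+1 edges. Every cycle contains a whole connecting path, so the girth exceeds 2T.

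For each connecting path, consider the edge sequence consisting of e_x, the connecting path, and the j-th edge. Glue a copy of S onto every two consecutive edges of this sequence. This forces all its labels to be equal and imposes nothing else. The system is therefore solvable exactly when the given instance is.

Both reductions run in polynomial time, which completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

**The algorithm.** Fix one shortest path P for each unordered pair of vertices, and let ℓ_P be its length. We use only the labels 0 and ⌊Δ/2⌋. Let X_P be the number of label changes along P.

Each change saves at least (Δ−1)/2 in either direction. By (1), both directions of P therefore have duration at most

ℓ_P·Δ − (Δ−1)(1 + X_P/2).  (2)

Choose the labels independently and uniformly from the two values. Then X_P is a sum of ℓ_P − 1 independent fair bits, so the expectation of 3^(−X_P) is (2/3)^(ℓ_P−1). Thus

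Φ = Σ_P (3/2)^(ℓ_P−1) · 3^(−X_P)

has expectation n(n−1)/2.

When some labels are fixed, the conditional expectation of each term can be computed exactly by a two-state dynamic program along P. Fix the labels one at a time, never increasing the conditional expectation of Φ. This yields, in polynomial time, a labeling with Φ ≤ n²/2.

Every P then satisfies (3/2)^(ℓ_P) ≤ n²·3^(X_P). Since (3/2)² > 2, (3/2)³ > 3 and 2 log₂ n ≥ 3, we get

ℓ_P ≤ 4 log₂ n + 3X_P ≤ (4 log₂ n)(1 + X_P/2).

Dividing (2) by ℓ_P shows that the stretch is at most Δ − (Δ−1)/(4 log₂ n).

**The lower bound.** For k ≥ 2, take a connected 2Δ-regular graph G of girth greater than 2kΔ with at most 4(2Δ)^(2kΔ) vertices. By (★), every labeling has a k-edge path whose labels are all equal. Every other path between its ends has more than kΔ edges. So the ends have distance k and duration exactly (k−1)Δ + 1. Hence

OPT(G,Δ) ≥ Δ − (Δ−1)/k.

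For fixed Δ, we can take k = Ω(log n) while using at most n vertices. ∎

## References

[1] G. B. Mertzios, H. Molter, N. Morawietz, P. G. Spirakis. Temporal graph realization with bounded stretch. *MFCS 2025*, LIPIcs 345, Article 75. arXiv:2504.14258.

[2] J. Meusel, N. Morawietz, M. Müller-Hannemann, K. Reinhardt. Brief announcement: Revisiting the realizability of periodic temporal graphs with bounded stretch. *SAND 2026*, LIPIcs 373, Article 21.

[3] P.-H. Lee, P.-T. Lin, M.-T. Tsai, T.-A. Wu. A low-diameter Nash-Williams–Tutte theorem. arXiv:2611.05043, 2026.

[4] F. Göbel, J. O. Cerdeira, H. J. Veldman. Label-connected graphs and the gossip problem. *Discrete Mathematics* 87 (1991), 29–40.

[5] P. Hell, J. Nešetřil. On the complexity of H-coloring. *Journal of Combinatorial Theory, Series B* 48 (1990), 92–110.

[6] L. Lovász. Coverings and colorings of hypergraphs. *Proc. 4th Southeastern Conference on Combinatorics, Graph Theory and Computing* (1973), 3–12.

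[7] P. Erdős, H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg, Math.-Natur. Reihe* 12 (1963), 251–257.

[8] S. A. Burr, P. Erdős, L. Lovász. On graphs of Ramsey type. *Ars Combinatoria* 1 (1976), 167–190.
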